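\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,bm,hyperref}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\Ti}{Ti}

\begin{document}

\title{Exact induced-interaction correction to weak-coupling superfluidity in two-dimensional Fermi gases with Rashba spin-orbit coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Gorkov--Melik-Barkhudarov correction for the weakly attractive two-dimensional Fermi gas at every strength of Rashba spin-orbit coupling (SOC). The induced interaction is projected on the full singlet-triplet Cooper pair, and the correction is reduced without further approximation to single integrals of elementary functions. The factor by which the mean-field transition temperature is lowered increases strictly with SOC, from $e\simeq2.718$ to $3.999$ at the point where the Fermi sea becomes an annulus. We obtain this value in closed form and show that it is a cusp maximum. When the weak-coupling limit is taken first, the factor tends to unity at strong SOC according to an explicit asymptotic law. The trend at weak SOC is opposite to an earlier estimate based on a plain Fermi surface average, which omits the triplet part of the pair. The induced interaction also splits the gaps on the two Fermi surfaces.
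\end{abstract}

\maketitle

\section{Introduction}

Laser-induced spin-orbit coupling (SOC) makes it possible to study pairing in atomic gases whose spin is locked to momentum~\cite{Zhai2015,Huang2016}. Rashba SOC changes the pairing problem in two ways. It mixes a triplet component into the singlet Cooper pair~\cite{GorkovRashba}, and at low density it enhances the density of states~\cite{Cappelluti2007}. The second effect drives a crossover from a Bardeen-Cooper-Schrieffer (BCS) superfluid to a condensate of bound pairs, called rashbons~\cite{Vyasanakere2011}. In two dimensions, this crossover has been treated by mean-field and phase-fluctuation theories~\cite{Chen2012,He2012} and by ground-state quantum Monte Carlo (QMC) calculations~\cite{Shi2016}.

Mean-field theory misses the transition temperature by a finite factor even for arbitrarily weak attraction. As shown by Gorkov and Melik-Barkhudarov (GM), the factor comes from the interaction induced by particle-hole excitations~\cite{GM,Heiselberg2000}. In two dimensions without SOC it is exactly $e$~\cite{Petrov2003}. The problem with Rashba SOC was first considered in Ref.~\cite{Caldas2013} (see also Ref.~\cite{Comment}). Lee and Kim~\cite{LeeKim} then identified an additional diagram allowed by spin mixing and averaged the polarization functions numerically over the Fermi surfaces. At a fixed small binding energy, they found that the factor decreases with SOC and levels off near $1.5$. They noted that their averaging was an assumption in need of a more rigorous examination.

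Some ingredients for such an examination exist in other contexts. The second-order vertex in the helicity basis has been used to study Kohn-Luttinger pairing in the repulsive gas~\cite{Vafek2011,Wang2014,Wang2016,Dalal2026}. The real-space spin structure of the Rashba propagator is familiar from the theory of indirect exchange~\cite{Imamura2004}. The static spin susceptibilities with both helicity branches occupied were obtained analytically by Pletyukhov and Konschuh~\cite{Pletyukhov2007}. To our knowledge, however, the counterpart of the exact factor $e$ has not been found at any nonzero Rashba SOC.

In this paper, we derive it for all values of the SOC strength $v_R$. We write the ratio of the transition temperatures without and with the correction as $T_c^{(0)}/T_c=e^{S}$ in the limit of weak attraction at fixed $v_R$. Our main result is Eq.~(\ref{eq:main}), which gives $S$ in terms of single integrals of elementary functions. In units of the Fermi energy and momentum of the gas without SOC, it yields
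\begin{equation}
S=\begin{cases}
1+\dfrac{5}{96}v_R^3+O(v_R^4), & v_R\to0,\\[3mm]
1-\dfrac98\ln3+\dfrac{18\Ti_2(\sqrt3)-3\sqrt3}{4\pi}=1.3860\ldots, & v_R=\sqrt2,\\[3mm]
\dfrac{8\ln v_R-2}{v_R^2}+O\!\left(\dfrac{\ln v_R}{v_R^6}\right), & v_R\to\infty,
\end{cases}
\label{eq:summary}
\end{equation}
where $\Ti_2(x)=\int_0^x t^{-1}\arctan t\,dt$. We also prove that $S$ increases strictly for $0<v_R<\sqrt2$ and has a cusp maximum at $v_R=\sqrt2$. Thus SOC first strengthens the GM correction, contrary to the previous estimate.

Section~\ref{sec:helicity} introduces the model and the mean-field solution. In Sec.~\ref{sec:induced}, we derive the induced interaction in the Cooper channel and calculate the polarization functions that enter it. Section~\ref{sec:results} presents the correction, its dependence on SOC, and the comparison with Ref.~\cite{LeeKim}. We conclude in Sec.~\ref{sec:conclusions}.

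\section{Rashba SOC and Helicity Branches}
\label{sec:helicity}

\subsection{Signed momentum representation}

We adopt the model and units of Ref.~\cite{LeeKim}, with $\hbar=2m=k_B=1$ and density $n=1/2\pi$. A spin rotation by $\pi/2$ about the $z$ axis leaves the interaction unchanged and brings the Hamiltonian to the form
\begin{equation}
\mathcal H=\int d^2r\left[\psi^\dagger\left(k^2-2\lambda\,\bm\sigma\cdot\mathbf k-\mu\right)\psi
+g\,\psi_\uparrow^\dagger\psi_\downarrow^\dagger\psi_\downarrow\psi_\uparrow\right],
\end{equation}
where $\mathbf k=-i\nabla$ and $\lambda=v_R/2$. With a momentum cutoff $\Lambda$, the coupling is related to the binding energy without SOC by $-1/g=\ln(2\Lambda^2/\epsilon_B)/8\pi$.

Both helicity branches can be labeled by one real number, the eigenvalue $\kappa=\pm k$ of $\bm\sigma\cdot\mathbf k$. The dispersion is then a single parabola,
\begin{equation}
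\xi_\kappa=(\kappa-\lambda)^2-p^2,\qquad p=\sqrt{\mu+\lambda^2}.
\end{equation}
Using the projectors $(1\pm\bm\sigma\cdot\hat{\mathbf k})/2$ and integrating over angles, we find for any function $f$
\begin{equation}
\int\frac{d^2k}{(2\pi)^2}e^{i\mathbf k\cdot\mathbf r}f(\bm\sigma\cdot\mathbf k)
=\int_{-\infty}^\infty\frac{|\kappa|d\kappa}{4\pi}f(\kappa)\left[J_0(\kappa r)+i\bm\sigma\cdot\hat{\mathbf r}\,J_1(\kappa r)\right].
\end{equation}
All such kernels are diagonal when spin is quantized along $\mathbf r$ (cf.\ Ref.~\cite{Imamura2004}). Their diagonal entries are
\begin{equation}
f_\pm(r)=\int\frac{|\kappa|d\kappa}{4\pi}f(\kappa)\,\Phi(\pm\kappa r),\qquad \Phi(x)=J_0(x)+iJ_1(x),
\label{eq:kernel}
\end{equation}
and they are interchanged if $\mathbf r$ is reversed with the spin axis held fixed.

\subsection{The two SOC regimes}

The Fermi sea is the interval $b<\kappa<a$, where
\begin{equation}
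a=\lambda+p,\qquad b=\lambda-p .
\end{equation}
The two Fermi surfaces have radii $a$ and $|b|$. We also write $\kappa_a=a$ and $\kappa_b=b$. The number equation $a^2-b|b|=2$ fixes $p$ and the ratio $\eta\equiv\lambda/p$ as
\begin{equation}
(p,\eta)=\begin{cases}
\left(\sqrt{1-v_R^2/4},\ v_R/\sqrt{4-v_R^2}\right), & v_R\le\sqrt2,\\[1mm]
\left(1/v_R,\ v_R^2/2\right), & v_R\ge\sqrt2 .
\end{cases}
\end{equation}
In the weak SOC regime ($\eta<1$, $b<0$), both branches are occupied. In the strong SOC regime ($\eta>1$, $b>0$), the Fermi sea is an annulus. The regimes meet at the Lifshitz point $\eta=1$. In the measure of Eq.~(\ref{eq:kernel}), the densities of states are
\begin{equation}
\nu_i=\frac{|\kappa_i|}{8\pi p},\qquad \nu=\nu_a+\nu_b=\frac{\max(1,\eta)}{4\pi}.
\end{equation}

\subsection{Mean-field transition temperature}

With $x=|\kappa-\lambda|$, the mean-field gap equation~\cite{Chen2012,He2012} reads
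\begin{equation}
\ln\frac{2\Lambda^2}{\epsilon_B}=\int_0^\Lambda dx\,2\max(\lambda,x)\frac{\tanh(E/2T)}{E},\qquad E=\sqrt{(x^2-p^2)^2+\Delta^2}.
\end{equation}
For $T=0$ and $\Delta\ll p^2$, the right-hand side becomes
\begin{equation*}
\ln\frac{4\Lambda^2p^2}{\Delta^2}+\int_0^\lambda\frac{2(\lambda-x)}{p^2-x^2}dx\quad(\eta\le1),\qquad
2\eta\ln\frac{8p^2}{\Delta}+\int_\lambda^\Lambda\frac{2(x-\lambda)}{x^2-p^2}dx\quad(\eta>1).
\end{equation*}
Hence, as $\epsilon_B\to0$,
\begin{equation}
\Delta^{(0)}=\begin{cases}
p\sqrt{2\epsilon_B}\,\left[(1+\eta)^{1+\eta}(1-\eta)^{1-\eta}\right]^{1/2}, & \eta\le1,\\[2mm]
8p^2\sqrt{\dfrac{\eta-1}{\eta+1}}\left[\dfrac{\epsilon_B}{2(\lambda^2-p^2)}\right]^{1/(2\eta)}, & \eta>1 .
\end{cases}
\label{eq:MF}
\end{equation}
The transition temperature follows from the BCS relation $T_c^{(0)}=e^\gamma\Delta^{(0)}/\pi$, where $\gamma$ is Euler's constant.

\section{Induced Interactions}
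\label{sec:induced}

\subsection{Projection on the Cooper pair}

Consider two interaction vertices at $\mathbf r_1$ and $\mathbf r_2$, and quantize spin along $\mathbf r=\mathbf r_1-\mathbf r_2$. The contact interaction has the same form for every spin axis, and the propagators joining the two vertices are now diagonal. There are four ways to join the vertices by a particle-hole pair, since each line can carry either spin. Define $O=\psi_\uparrow^\dagger\psi_\downarrow$, so that $n_\uparrow n_\downarrow=-{:}OO^\dagger{:}$. In the static limit the four terms give
\begin{equation}
\mathcal H_{\rm ind}=-\frac{g^2}{2}\int d^2r_1d^2r_2\,{:}\Big[X\,O(\mathbf r_1)O^\dagger(\mathbf r_2)+X^*O^\dagger(\mathbf r_1)O(\mathbf r_2)+Y\sum_\sigma n_\sigma(\mathbf r_1)n_\sigma(\mathbf r_2)\Big]{:}\,.
\label{eq:Hind}
\end{equation}
Let $G_\pm$ be given by Eq.~(\ref{eq:kernel}) with $f=1/(i\omega-\xi_\kappa)$. Since $G_\uparrow(\mathbf r)=G_\downarrow(-\mathbf r)=G_+$, we have $Y=-\int G_+G_-\,d\omega/2\pi$ and
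\begin{equation}
X(r)=-\int\frac{d\omega}{2\pi}G_+^2
=\int\frac{|\kappa_1\kappa_2|\,d\kappa_1d\kappa_2}{(4\pi)^2}\,\frac{n_1-n_2}{\xi_2-\xi_1}\,\Phi(\kappa_1r)\Phi(\kappa_2r),
\label{eq:X}
\end{equation}
where $n_{1,2}$ are the zero-temperature occupation numbers.

The bare attraction acts only in the channel of zero total angular momentum, which is therefore the leading instability. In this channel, the pair amplitude $\langle\psi_\sigma(\mathbf r_1)\psi_{\sigma'}(\mathbf r_2)\rangle$ is the kernel of $f(\bm\sigma\cdot\mathbf k)\,i\sigma_y$ with a real function $f$. The singlet tensor $i\sigma_y$ is invariant under spin rotations. For our choice of axis, the equal-spin amplitudes therefore vanish, and
\begin{equation}
\langle\psi_\uparrow(\mathbf r_1)\psi_\downarrow(\mathbf r_2)\rangle=f_+(r),\qquad
\langle\psi_\downarrow(\mathbf r_1)\psi_\uparrow(\mathbf r_2)\rangle=-f_+^*(r).
\end{equation}
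The real part of $f_+$ is the singlet amplitude, and the imaginary part is the triplet amplitude. The $Y$ term in Eq.~(\ref{eq:Hind}) does not act on this pair. The first term contains $\langle\psi_\uparrow^\dagger(\mathbf r_1)\psi_\downarrow^\dagger(\mathbf r_2)\rangle\langle\psi_\uparrow(\mathbf r_2)\psi_\downarrow(\mathbf r_1)\rangle=-f_+^{*2}$, and the second is its complex conjugate. The pairing interaction energy per unit area is thus
\begin{equation}
g f_+(0)^2+g^2\,\mathrm{Re}\int d^2r\,X(r)f_+^*(r)^2 .
\label{eq:energy}
\end{equation}
Inserting Eq.~(\ref{eq:kernel}), we read off the irreducible vertex between Fermi surfaces $i$ and $j$ as $g+g^2u_{ij}/4\pi$, with
\begin{equation}
u_{ij}=4\pi\,\mathrm{Re}\int d^2r\,X(r)\,\Phi^*(\kappa_ir)\Phi^*(\kappa_jr).
\label{eq:u}
\end{equation}

\subsection{Corrected gap equation}

We follow the standard power counting of the GM theory~\cite{GM,Heiselberg2000,Petrov2003}. Choose an energy shell $|\xi|<\Omega$ with $T_c\ll\Omega\ll p^2$. Summing the ladders outside the shell replaces $g$ by $g_\Omega$, where
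\begin{equation}
\frac1{g_\Omega}=\frac1g+\int_{|\xi_\kappa|>\Omega}\frac{|\kappa|d\kappa}{8\pi|\xi_\kappa|}=-\frac{\ln(1/\epsilon_B)}{8\pi}+O(1)
\end{equation}
as $\epsilon_B\to0$. Inside the shell the vertex takes its static Fermi surface value. The linearized gap equation is
\begin{equation}
\Delta_i=-\ell\sum_j\left(g_\Omega+\frac{g_\Omega^2}{4\pi}u_{ij}\right)\nu_j\Delta_j,\qquad \ell=\ln\frac{2e^\gamma\Omega}{\pi T_c}.
\label{eq:gap}
\end{equation}
The first-order self-energy is a spin-independent constant and is absorbed in $\mu$. The second-order self-energy and the third-order vertex change the kernel by a relative amount $O(g_\Omega^2)$. Since $\ell=O(1/g_\Omega)$, they change $\ln T_c$ only by $O(g_\Omega)$.

At leading order, the kernel of Eq.~(\ref{eq:gap}) has rank one, with right eigenvector $(1,1)$ and left eigenvector $(\nu_a,\nu_b)$. First-order perturbation theory for its eigenvalue gives $\ell=-1/(g_\Omega\nu)+S+O(g_\Omega)$. The first term is the mean-field result, and
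\begin{equation}
S=\sum_{ij}\frac{\nu_i\nu_ju_{ij}}{4\pi\nu^3}=\frac{\Gamma_{aa}+2\Gamma_{ab}+\Gamma_{bb}}{4p^2\max(1,\eta)^3},\qquad \Gamma_{ij}\equiv|\kappa_i\kappa_j|u_{ij}.
\label{eq:S}
\end{equation}
At $T=0$, $\ell$ is replaced by $\ln(2\Omega/\Delta_j)$, and the same shift results. Therefore
\begin{equation}
\frac{T_c^{(0)}}{T_c}\to e^{S},\qquad \frac{\Delta^{(0)}}{\Delta_{a,b}}\to e^{S}\qquad(\epsilon_B\to0\ \text{at fixed }v_R),
\label{eq:ratio}
\end{equation}
with relative corrections of order $1/\ln(1/\epsilon_B)$. Equation~(\ref{eq:ratio}) rests on diagrammatic perturbation theory in the same way as the result without SOC. The evaluation of $S$ below involves no further approximation.

\subsection{Polarization functions}

Let $\mathbf n_1$ and $\mathbf n_2$ be unit vectors at relative angle $\theta$. Define $\mathbf q=\kappa_1\mathbf n_1-\kappa_2\mathbf n_2$, $y=q/2$, $s=(\kappa_1+\kappa_2)/2$, and $d=(\kappa_1-\kappa_2)/2$. The product $\Phi(\kappa_1r)\Phi(\kappa_2r)$ is the average of $[1-\cos\theta+(\mathbf n_1-\mathbf n_2)\cdot\hat{\mathbf r}]e^{i\mathbf q\cdot\mathbf r}$ over both unit vectors. By reflection symmetry, only the component $(\mathbf n_1-\mathbf n_2)\cdot\hat{\mathbf q}=(1-\cos\theta)s/y$ contributes. Thus
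\begin{align}
\Phi(\kappa_1r)\Phi(\kappa_2r)&=\int_0^\pi\frac{d\theta}{\pi}(1-\cos\theta)\left[J_0(2yr)+i\frac sy J_1(2yr)\right]\nonumber\\
&=\frac{4}{\pi|\kappa_1\kappa_2|}\int_0^\infty dy\,W\left[yJ_0(2yr)+isJ_1(2yr)\right].
\label{eq:addition}
\end{align}
Here $W(\kappa_1,\kappa_2;y)=\tan(\theta/2)=\sqrt{(y^2-d^2)/(s^2-y^2)}$ for $y$ between $|d|$ and $|s|$, and $W=0$ otherwise. Equation~(\ref{eq:X}) becomes $X=(2\pi^2)^{-1}\int dy\,[yPJ_0(2yr)+iQJ_1(2yr)]$, with
\begin{equation}
\begin{pmatrix}P(y)\\Q(y)\end{pmatrix}=\frac1{2\pi}\int d\kappa_1d\kappa_2\begin{pmatrix}1\\s\end{pmatrix}
\frac{(n_1-n_2)\,W}{(\kappa_2-\kappa_1)(\kappa_1+\kappa_2-2\lambda)} .
\label{eq:PQ}
\end{equation}
We apply Eq.~(\ref{eq:addition}) also to the external factors in Eq.~(\ref{eq:u}) and use $\int d^2r\,J_l(2yr)J_l(2y'r)=\pi\delta(y-y')/2y$. This gives
\begin{equation}
\Gamma_{ij}=\frac4\pi\int dy\,W(\kappa_i,\kappa_j;y)\left[yP(y)+\frac{s}{y}Q(y)\right],\qquad s=\frac{\kappa_i+\kappa_j}{2}.
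\label{eq:Gamma}
\end{equation}
Only $y\le a$ contributes.

To calculate $P$ and $Q$, consider
\begin{equation}
R_\kappa(z)=\frac{\sqrt{(z-\kappa)^2-4y^2}}{\sqrt{(z+\kappa)^2-4y^2}},
\end{equation}
where each root behaves as $z$ at infinity and is cut between its zeros. On the real axis, $R_\kappa$ is imaginary where exactly one root is on its cut, and real elsewhere. In this way one finds $\mathrm{Im}\,R_\kappa(\kappa'+i0)=\sgn(\kappa)W(\kappa,\kappa';y)$. Cauchy's formula then gives the principal value
\begin{equation}
\mathrm{PV}\!\int d\kappa'\,\frac{W(\kappa,\kappa';y)}{\kappa'-z}=\pi\sgn(\kappa)\left[\mathrm{Re}\,R_\kappa(z)-1\right].
\label{eq:hilbert}
\end{equation}
We need this at the two poles of Eq.~(\ref{eq:PQ}). With $w=\sqrt{(y^2-p^2)/(y^2-\lambda^2)}$ and the step function $\Theta$,
\begin{equation}
\mathrm{Re}\,R_\kappa(\kappa)=\frac{y\,\Theta(y-|\kappa|)}{\sqrt{y^2-\kappa^2}}\equiv\phi(\kappa),\qquad
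\mathrm{Re}\,R_{\lambda\pm p}(\lambda\mp p)=\begin{cases}w,&y>\max(\lambda,p),\\ \mp w,&y<\min(\lambda,p),\\0,&\text{otherwise}.\end{cases}
\end{equation}

At fixed $\lambda$ and $y$, Eq.~(\ref{eq:PQ}) depends on $p$ only through the end points of the Fermi sea. Differentiating, taking partial fractions, and using Eq.~(\ref{eq:hilbert}), we obtain
\begin{equation}
p\,\frac{\partial P}{\partial p}=\frac{\phi(a)-\sgn(b)\phi(b)}{2}+\sgn(b)\,w\,\Theta\big[(p-y)(\lambda-p)\big].
\label{eq:ode}
\end{equation}
The initial value at $p\to0$ is not zero, because the denominator in Eq.~(\ref{eq:PQ}) vanishes quadratically at $\kappa_1=\kappa_2=\lambda$. Setting $\kappa_{1,2}=\lambda+px_{1,2}$ gives, for $y\ne\lambda$,
\begin{equation}
P\big|_{p\to0}=\frac{W(\lambda,\lambda;y)}{\pi}\int_{|x_1|<1<|x_2|}\frac{dx_1dx_2}{x_2^2-x_1^2}=\frac{\pi y\,\Theta(\lambda-y)}{2\sqrt{\lambda^2-y^2}} .
\label{eq:initial}
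\end{equation}

The solution is expressed through three elementary functions. The first is $\alpha(y)=\Theta(y-|b|)\arccos(|b|/y)$. The second is
\begin{equation}
I(y)=\frac1y\int_{-\infty}^b\frac{\phi(\kappa)\,d\kappa}{\lambda-\kappa}
=\frac{1}{\sqrt{\lambda^2-y^2}}\times\begin{cases}\arccos\dfrac{y^2-\lambda b}{py},&y>|b|,\\[2mm] \pi\Theta(b),&y<|b|.\end{cases}
\label{eq:I}
\end{equation}
For $y>\lambda$, the upper line is read with $\arccosh$ and $\sqrt{y^2-\lambda^2}$. The third is
\begin{equation}
h(y)=\left|\int_p^y\frac{dx}{x}\sqrt{\frac{y^2-x^2}{y^2-\lambda^2}}\right|
=\begin{cases}\dfrac{y\arccosh(y/p)-\sqrt{y^2-p^2}}{\sqrt{y^2-\lambda^2}},&\lambda<p<y,\\[3mm]
\dfrac{\sqrt{p^2-y^2}-y\arccos(y/p)}{\sqrt{\lambda^2-y^2}},&y<p<\lambda,\end{cases}
\label{eq:h}
\end{equation}
and we set $h=0$ unless $p$ lies between $y$ and $\lambda$. Then
\begin{equation}
P(y)=\Theta(-b)+\frac{\sgn(b)}{2}\,yI(y)+h(y)-\frac12\int_a^\infty\frac{\phi(\kappa)\,d\kappa}{\kappa-\lambda}.
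\label{eq:P}
\end{equation}
To verify this, note first that differentiation reproduces Eq.~(\ref{eq:ode}). Second, the limit $p\to0$ is $\frac12\mathrm{PV}\!\int\phi\,d\kappa/(\lambda-\kappa)$, which equals Eq.~(\ref{eq:initial}). Third, the expression is continuous at $p=\lambda$. Indeed, $h\to1-yI$ for $y<\lambda$ as $p\to\lambda^-$, and $h\to yI-1$ for $y>\lambda$ as $p\to\lambda^+$. The last term of Eq.~(\ref{eq:P}) vanishes in the required range $y\le a$.

In $Q-\lambda P$, the factor $s-\lambda$ cancels the second pole. Equation~(\ref{eq:hilbert}) then gives, for $y\le a$,
\begin{equation}
Q-\lambda P=\frac12\int_b^a d\kappa\,\sgn(\kappa)\left[\phi(\kappa)-1\right]=\frac{y\,\alpha(y)}{2}-\min(\lambda,p).
\label{eq:Q}
\end{equation}
Up to normalization, $P$ and $Q/y$ are the out-of-plane and off-diagonal static spin susceptibilities. For $b<0$, Eqs.~(\ref{eq:P}) and (\ref{eq:Q}) correspond to the known results in Eqs.~(39) and (41) of Ref.~\cite{Pletyukhov2007}. The derivation above also covers the annular Fermi sea.

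\section{Results and Discussions}
\label{sec:results}

\subsection{Induced interactions on the Fermi surfaces}

By Eqs.~(\ref{eq:P}) and (\ref{eq:Q}), twice the bracket in Eq.~(\ref{eq:Gamma}) is
\begin{equation}
2y\,\Theta(-b)-\frac{2sp}{y}\Theta(b)+\frac{2(y^2+\lambda s)}{y}h+\Big[\sgn(b)(y^2+\lambda s)I+s\alpha\Big].
\label{eq:integrand}
\end{equation}
The last group can also be written as
\begin{equation}
\sgn(b)(y^2+\lambda s)I+s\alpha=\pi s\,\Theta(b)+\frac{\sgn(b)}{y}\int_{-\infty}^b d\kappa\,\frac{y^2+s\kappa}{\lambda-\kappa}\,\phi(\kappa).
\label{eq:group}
\end{equation}
For scattering within a surface with $\kappa_i=c>0$, we have $s=c$ and $W=y/\sqrt{c^2-y^2}$. The $y$ integral of the last term in Eq.~(\ref{eq:group}) is then
\begin{equation}
\int_{|\kappa|}^c\frac{y\,(y^2+c\kappa)\,dy}{\sqrt{(c^2-y^2)(y^2-\kappa^2)}}=\frac\pi4(c+\kappa)^2 .
\label{eq:square}
\end{equation}
For scattering between the surfaces, $s=\lambda$ and $|d|=p$, and $h$ vanishes on the range of integration. These observations lead to three nonnegative quantities,
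\begin{align}
A(c)&=\frac4\pi\int_0^c dy\,\frac{y^2+\lambda c}{\sqrt{c^2-y^2}}\,h(y),\label{eq:A}\\
B(c)&=\frac12\int_p^{\lambda+c}\frac{(\lambda+c-x)^2}{x}dx
=\frac{(\lambda+c)^2}{2}\left[\ln\frac{\lambda+c}{p}-\frac32\right]+(\lambda+c)p-\frac{p^2}{4},\label{eq:B}\\
C&=\frac2\pi\int_{\min(\lambda,p)}^{\max(\lambda,p)}dy\,\sqrt{\frac{y^2-p^2}{\lambda^2-y^2}}\,\Big[(y^2+\lambda^2)I(y)+\sgn(b)\lambda\,\alpha(y)\Big].\label{eq:C}
\end{align}
The remaining terms follow from $(4/\pi)\int yW\,dy=|\kappa_i\kappa_j|$ and, for $b>0$, from $\int W(a,b;y)\,dy/y=\pi b/2\lambda$. In the weak SOC regime, $I$, $\alpha$, and $h$ all vanish for $y<|b|$, and we find
\begin{equation}
\Gamma_{aa}=a^2+A(a)-B(a),\qquad \Gamma_{ab}=a|b|-C,\qquad \Gamma_{bb}=b^2 .
\label{eq:Gweak}
\end{equation}
Thus the induced interaction within the inner surface keeps its zero-SOC value $u_{bb}=1$ throughout this regime. In the strong SOC regime,
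\begin{equation}
\Gamma_{cc}=2c(c-p)+A(c)+B(c)\quad(c=a,b),\qquad \Gamma_{ab}=C-2pb .
\label{eq:Gstrong}
\end{equation}

\subsection{Correction to the transition temperature}

Substituting these matrix elements into Eq.~(\ref{eq:S}) gives our main result,
\begin{equation}
\boxed{\;S=\begin{cases}
1+\dfrac{A(a)-B(a)-2C}{4p^2}, & v_R<\sqrt2,\\[4mm]
\dfrac{p}{4\lambda^3}\Big[4(b^2+p^2)+A(a)+A(b)+B(a)+B(b)+2C\Big], & v_R>\sqrt2 .
\end{cases}\;}
\label{eq:main}
\end{equation}
Together with Eq.~(\ref{eq:MF}), it determines $T_c=e^{\gamma-S}\Delta^{(0)}/\pi$ at weak attraction, including the prefactor. The two expressions join continuously, since $P$ and $Q$ are continuous at $b=0$ while $\Gamma_{ab}$ and $\Gamma_{bb}$ vanish there. Because $S$ depends only on $\eta$, we rescale momenta in this subsection so that $p=1$ for weak SOC and $\lambda=1$ for strong SOC.

\subsubsection{Weak SOC regime}

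Here $\lambda=\eta$ and $a=1+\eta$. We insert the integral forms in Eqs.~(\ref{eq:h}) and (\ref{eq:group}), exchange the order of integration, and put $t=y^2$ and $k=-\kappa$. Let $\langle\cdots\rangle$ denote the average over $0<\zeta<1$ with the normalized weight $(2/\pi)\sqrt{\zeta/(1-\zeta)}$. Then
\begin{equation}
A(a)=\int_1^a\frac{dx}{x}(a^2-x^2)\langle F\rangle,\qquad F=\frac{t+a\eta}{\sqrt{t(t-\eta^2)}},\qquad t=x^2+(a^2-x^2)\zeta,
\label{eq:Aweak}
\end{equation}
and
\begin{equation}
2C=\int_{1-\eta}^1dk\,\frac{K(k,\eta)}{k+\eta},\qquad
K=\frac4\pi\int_{k_>}^1\frac{(y^2-k\eta)\sqrt{1-y^2}\;dy}{\sqrt{(y^2-k^2)(y^2-\eta^2)}}=(1-k_>^2)\langle\tilde F\rangle .
\label{eq:Cweak}
\end{equation}
Here $k_>$ and $k_<$ are the larger and smaller of $k$ and $\eta$, and $\tilde F=(t-k\eta)/\sqrt{t(t-k_<^2)}$ is taken at $t=1-(1-k_>^2)\zeta$. Note that $0\le\tilde F\le1$.

For small $\eta$, we have $F=1+\eta+O(\eta^2)$ and $\tilde F=1-\eta+O(\eta^2)$ uniformly. Up to $O(\eta^4)$, this gives $A=\eta^2+\frac43\eta^3$, $2C=\eta^2-\frac53\eta^3$, and $B=\frac43\eta^3$. The quadratic terms cancel, leaving
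\begin{equation}
S=1+\frac5{12}\eta^3+O(\eta^4).
\end{equation}
This is the first line of Eq.~(\ref{eq:summary}), and it recovers the factor $e$ of Ref.~\cite{Petrov2003} at $\eta=0$.

The increase continues through the whole regime. To prove this, we bound the derivatives of $A$, $C$, and $B$ in turn. At fixed $x$ and $\zeta$ in Eq.~(\ref{eq:Aweak}),
\begin{equation}
\frac{d\ln F}{d\eta}=\frac{a+\eta}{t+a\eta}+\frac{\eta}{t-\eta^2}-a\zeta\left[\frac1t+\frac1{t-\eta^2}-\frac2{t+a\eta}\right].
\end{equation}
The bracket is positive. Since $x\ge\eta$ and $a^2-\eta^2=a+\eta$, we have $\zeta\le(t-\eta^2)/(a+\eta)$. Therefore
\begin{equation}
\frac{d\ln F}{d\eta}\ge\frac{a+\eta-2a\eta}{t+a\eta}+\frac{\eta}{t-\eta^2}+\frac{a\eta^2}{(a+\eta)t}\ge\frac{(1-\eta)(1+2\eta)}{t+a\eta}\ge0 .
\end{equation}
Moreover, $F$ decreases with $t$, so it is at least its value $\sqrt{1+2\eta}$ at $t=a^2$. It follows that
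\begin{equation}
\frac{dA}{d\eta}\ge2\sqrt{1+2\eta}\,(1+\eta)\ln(1+\eta).
\label{eq:dA}
\end{equation}

In Eq.~(\ref{eq:Cweak}), change the variable to $\tau=\sqrt{(y^2-k^2)(y^2-\eta^2)}/y$. With $D_\pm=\sqrt{\tau^2+(\eta\pm k)^2}=y\pm k\eta/y$, we obtain
\begin{equation}
\frac{K}{k+\eta}=\frac4\pi\int_{\tau>0,\;y<1}d\tau\,\sqrt{1-y^2}\;\frac{y}{(k+\eta)D_+},\qquad y=\frac{D_++D_-}{2}.
\end{equation}
At fixed $\tau$ and $k$, we have $2\partial_\eta y=(\eta+k)/D_++(\eta-k)/D_-\ge0$, because $x/\sqrt{\tau^2+x^2}$ is odd and increasing. Also, $\partial_\eta D_+\ge0$ and $\partial_\eta D_-\le1$ imply $\partial_\eta\ln(y/D_+)\le1/(2y)\le1/(k+\eta)$. Neither the integrand nor the range of integration can therefore grow with $\eta$. The derivative of $2C$ is bounded by the contribution of the moving end point,
\begin{equation}
2\frac{dC}{d\eta}\le K(1-\eta,\eta)\le2\eta-\eta^2 .
\label{eq:dC}
\end{equation}

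Finally, $dB/d\eta=2(1+2\eta)\ln(1+2\eta)-4\eta$. We combine this with Eqs.~(\ref{eq:dA}) and (\ref{eq:dC}) and use $\ln(1+\eta)\ge2\eta/(2+\eta)$, $\ln(1+2\eta)\le2\eta/\sqrt{1+2\eta}$, and $\sqrt{1+2\eta}\le1+\eta$. The result is
\begin{equation}
4\frac{dS}{d\eta}\ge\eta\,\frac{(2+\eta)^2-4\sqrt{1+2\eta}}{2+\eta}\ge\frac{\eta^3}{2+\eta}>0\qquad(0<\eta<1).
\end{equation}

\subsubsection{Lifshitz point}

As $\eta\to1^-$, we have $C\to0$ because $K\le1-\eta^2$, and $B(2)=\frac92\ln3-4$. For $1<y<2$, $h=y\arccosh y/\sqrt{y^2-1}-1$. In the first term of $h$ we substitute $y^2=1+3\sin^2\vartheta$, which gives
\begin{equation}
\frac\pi4A(2)=\int_0^{\pi/2}d\vartheta\left(\frac92-\frac32\cos2\vartheta\right)\arcsinh(\sqrt3\sin\vartheta)-\int_1^2\frac{(y^2+2)\,dy}{\sqrt{4-y^2}} .
\end{equation}
Differentiation with respect to $x$ shows that $\int_0^{\pi/2}\arcsinh(x\sin\vartheta)\,d\vartheta=\Ti_2(x)$. The $\cos2\vartheta$ term contributes $\pi/3-\sqrt3/4$ after an integration by parts, and the last integral is $4\pi/3+\sqrt3/2$. Hence $A(2)=[18\Ti_2(\sqrt3)-3\sqrt3]/\pi-4$, and
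\begin{equation}
S_*\equiv S\big|_{v_R=\sqrt2}=1-\frac98\ln3+\frac{18\Ti_2(\sqrt3)-3\sqrt3}{4\pi}.
\end{equation}
The inversion formula $\Ti_2(\sqrt3)=\frac\pi4\ln3+\Ti_2(1/\sqrt3)$ and the power series of $\Ti_2$ give $\Ti_2(\sqrt3)\simeq1.42102$. Thus $S_*\simeq1.3860$ and $e^{S_*}\simeq3.999$, which is close to but not equal to $4$.

\subsubsection{Strong SOC regime}

Now $\lambda=1$, $p=1/\eta$, and $b=1-p$. Every term in the second line of Eq.~(\ref{eq:main}) is nonnegative, so the induced interaction lowers $T_c$ in this regime as well.

Just above the Lifshitz point, $b$ is small. To first order in $b$, we have $4(b^2+p^2)=4-8b$ and $B(b)=0$, while $B(a)$ exceeds its value at $p=1$ by $(4-3\ln3)b$. Since $h(0)=p$, we have $A(b)=2b+o(b)$. In Eq.~(\ref{eq:C}), $I\to1$ and $\alpha\to\pi/2$, so that
\begin{equation}
C=\left(2+\frac\pi2\right)b+o(b).
\label{eq:Cnear}
\end{equation}
The remaining term $A(a)$ increases with $p$ and is therefore bounded by its value at $p=1$. To see this, note that $p\,\partial_ph=w\ge h$ for $y<p$, whereas the logarithmic derivative of $(y^2+a)/\sqrt{a^2-y^2}$ is at least $-a/(a^2-p^2)\ge-1$. Collecting the terms, we obtain
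\begin{equation}
S\le S_*-\left[S_*-\frac{2+\pi-3\ln3}{4}\right]b+o(b).
\end{equation}
The bracket is about $0.92$. Since the slope on the weak SOC side stays positive, the Lifshitz point is a local maximum with a cusp.

For large SOC, $p\to0$. The function $h$ is at most $p$ and vanishes for $y>p$, so $A(a)$ and $A(b)$ are $O(p^2)$. Equation~(\ref{eq:B}) gives $B(a)+B(b)=2B(1)+O(p^2\ln p)$, with $B(1)=2\ln(2/p)-3+2p-p^2/4$.

In $C$, we replace the square root by $y/\sqrt{1-y^2}$ on $0<y<1$. By Eqs.~(\ref{eq:group}) and (\ref{eq:square}), the integral is then exactly $2+B(1)$. The replacement changes the weight by at most $\min(y,p^2/y)/\sqrt{1-y^2}$, while $\alpha\le\pi/2$ and $I\le\pi\min[(1-y^2)^{-1/2},1/p]$. The error is therefore $O(p^2\ln p)$.

The terms linear in $p$ cancel in the bracket of Eq.~(\ref{eq:main}), which becomes $8\ln(2/p)-4+O(p^2\ln p)$. Thus
\begin{equation}
S=\frac{2\ln(2\eta)-1}{\eta}+O\!\left(\frac{\ln\eta}{\eta^3}\right),
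\label{eq:large}
\end{equation}
which is the last line of Eq.~(\ref{eq:summary}). The correction disappears because the induced interaction grows only as $\ln\eta$, whereas the density of states grows as $\eta$.

\subsection{Gap splitting and the vortex transition}

Mean-field theory gives the same gap on both Fermi surfaces. The induced interaction removes this equality. Taking the ratio of the two components of Eq.~(\ref{eq:gap}), we find to leading order
\begin{equation}
\frac{\Delta_a}{\Delta_b}=1-\frac{\delta}{\ln(1/\epsilon_B)},\qquad \delta=2\sum_j\frac{\nu_j}{\nu}\,(u_{aj}-u_{bj}).
\end{equation}
Equations~(\ref{eq:Gweak}) and (\ref{eq:Gstrong}) give $\delta$ at any SOC. For small SOC, $u_{aa}\simeq1+\eta^2$ and $u_{ab}\simeq1-\eta^2/2$, so $\delta\simeq v_R^2/4$. As $v_R\to\sqrt2$ from above, $u_{aa}\to S_*$, and Eq.~(\ref{eq:Cnear}) gives $u_{ab}\to\pi/4$. Hence $\delta\to2S_*-\pi/2\simeq1.20$. In both cases the outer surface has the smaller gap.

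In strictly two dimensions, superfluidity sets in at the Berezinskii-Kosterlitz-Thouless temperature $T_{\rm BKT}$. The usual weak-coupling argument~\cite{Petrov2003} applies here. Below $T_c$, the phase stiffness is proportional to $1-T/T_c$, with a coefficient that stays finite as $\epsilon_B\to0$ at fixed $v_R$. The Nelson-Kosterlitz condition~\cite{NK} requires a stiffness of order $T_c$, which vanishes in this limit. Thus $T_{\rm BKT}/T_c\to1$, and $T_{\rm BKT}$ is reduced by the same factor $e^S$.

\subsection{Comparison with the Fermi surface average}

In real space, the sum of the two polarization functions of Ref.~\cite{LeeKim} is $\Pi_1+\Pi_2=-\mathrm{Re}\,X$. At momentum transfer $2y$ it equals $-P(y)/4\pi$. Averaging this over the Fermi momenta without spin form factors amounts to replacing $\Phi$ by $J_0$ in Eq.~(\ref{eq:u}). That procedure keeps only the singlet amplitude $\mathrm{Re}\,f_+$. This is sufficient for the contact interaction, because the triplet amplitude vanishes at $r=0$. The induced interaction has a finite range, however, and acts on the triplet amplitude at the same order in $g$.

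An exactly known case shows that the triplet amplitude must be kept. For the one-dimensional SOC in $(k_x-\lambda\sigma_x)^2+k_y^2$, the local spin rotation $e^{i\lambda r_x\sigma_x}$ removes $\lambda$ from the interacting Hamiltonian~\cite{Bernevig2006,Dalal2026}. Hence $S$ must equal $1$ for every $\lambda$. With spin quantized along $x$, the derivation of Eq.~(\ref{eq:energy}) is unchanged. One has $X=e^{2i\lambda r_x}X_0$ and $f_+=e^{i\lambda r_x}f_0$, where the subscript $0$ refers to $\lambda=0$. The phases cancel, and $S=1$ as required. The singlet-only average gives instead
\begin{equation}
4\pi\int d^2r\,X_0(r)J_0^2(pr)\cos(2\lambda r_x)\cos^2(\lambda r_x)\to\frac14\qquad(\lambda\to\infty).
\end{equation}
The limit follows from the Riemann-Lebesgue lemma, since $X_0J_0^2$ is integrable. The plain average thus weakens the GM correction even when SOC has no effect on $T_c$.

At strong SOC there is a second difference, which concerns the order of limits. A calculation on the Fermi surfaces requires $\Delta^{(0)}\ll p^2$. At $\epsilon_B=10^{-3}$, the smaller of the two fixed values used in Ref.~\cite{LeeKim}, Eq.~(\ref{eq:MF}) gives $\Delta^{(0)}/p^2\simeq0.7$ at $v_R=2$ and $2.5$ at $v_R=3$. The large-$v_R$ plateau near $1.5$ therefore lies in the crossover to rashbons and is not a weak-coupling constant. Equation~(\ref{eq:large}) does not apply in that crossover either. For any fixed $v_R$, it describes sufficiently small $\epsilon_B$.

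\section{Summary and Conclusions}
\label{sec:conclusions}

We have obtained the weak-coupling GM factor of the two-dimensional Fermi gas for arbitrary Rashba SOC. Quantizing spin along the separation of the two particles reduces all particle-hole diagrams in the pairing channel to one complex function, which can be calculated analytically in both SOC regimes. The factor $e^S$ rises strictly from $e$ to $3.999$ across the weak SOC regime, has a cusp maximum at the Lifshitz point, and tends to unity at large SOC. It applies equally to the gap and to the superfluid transition temperature. Mean-field theory therefore overestimates both by about a factor of four at the Lifshitz point, however weak the attraction.

Equation~(\ref{eq:main}) holds throughout the strong SOC regime, but we have not proved that it decreases monotonically over that whole range. The corrections of relative order $1/\ln(1/\epsilon_B)$ have not been calculated. They decay slowly and would be needed for a controlled comparison with the QMC data at intermediate coupling~\cite{Shi2016}. The present result supplies the limit that any theory of the SOC-driven crossover should reproduce on the BCS side.

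\end{document}
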